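\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Rn}{\mathsf{R}_n}
\newcommand{\So}{\mathsf{S}}
\newcommand{\tm}{\tau_{mid}}

\begin{document}
\title{When Is There Excitement Across the Horizon?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two numerical studies disagree on whether the response of an Unruh-DeWitt detector falling into a $(3+1)$-dimensional Schwarzschild black hole has a local extremum near the horizon. We settle the question analytically for short interactions. For any radial geodesic, any switching profile and any gap away from the zeroes of the profile's Fourier transform, the Hartle-Hawking response increases strictly throughout the exterior and across the horizon, and the Unruh response increases strictly across the horizon. Genuine peaks do occur elsewhere. On a Reissner-Nordstr\"om black hole with $Q^2\ge 3M^2/4$, the Hartle-Hawking response peaks outside the horizon and is falling at the crossing. On Schwarzschild, at finite duration and large de-excitation gap, we find the leading curvature correction in closed form. It is independent of the state, and it peaks at $r=9M/[4(1+4E^2)]$, where $E$ is the specific energy of the fall.
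\end{abstract}
\maketitle

\section{Introduction}

What a falling observer registers at a black hole horizon can be made precise by giving the observer an Unruh-DeWitt (UDW) detector \cite{Unruh,DeWitt}. Regularity of the field's state guarantees a smooth response at the crossing, but it leaves open whether the response singles out the horizon in some gentler way.

Ng, Zhang, Louko and Mann \cite{Ng} gave the first computation in $(3+1)$-dimensional Schwarzschild spacetime. Their mode sums showed a small local extremum near the horizon, and they asked for its physical origin and for the role of the switching function. Non-monotonic transition rates were then found on the Ba\~nados-Teitelboim-Zanelli black hole \cite{More}, where constant curvature allows analytic methods \cite{Bhatt}. Shallue and Carroll \cite{SC} repeated the Schwarzschild computation and found a monotonic response at all the gaps they examined. They also observed that the detector's effective temperature is close to a formula obtained by embedding the spacetime in six flat dimensions \cite{BT}, and they called for an explanation. Both Schwarzschild studies are numerical, and the effect in dispute is a few parts per thousand of the response.

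In this paper we determine the sign of the effect by proof, in two regimes. For short interactions we show that Schwarzschild has no extremum at the horizon, and that the effective temperature is within six per cent of the embedding formula in the whole exterior. We also show that this monotonicity is not a general property of horizons: a sufficiently charged hole does produce a peak. For finite durations and large de-excitation gaps we obtain the response on Schwarzschild explicitly, and find a peak whose position depends on the energy of the fall.

The relation between short-time detector response and the vacuum polarisation $\langle\phi^2\rangle$ is known \cite{Schlemmer,Lynch,Perche}. For $\langle\phi^2\rangle$ there are exact horizon values \cite{Candelas,Frolov}, an approximation due to Page \cite{Page82}, and numerical results \cite{CH,Anderson,Lanir}, which in Schwarzschild indicate a monotonic profile. The sign of the detector's slope requires a controlled bound on the radial \emph{derivative}. We obtain one by comparing the black hole's Green's function with Page's propagator for gravitational multi-instantons \cite{Page79}.

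Our thresholds for ``short'' and ``large'' are not explicit. We therefore do not prove monotonicity at the particular pairs of duration and gap plotted in \cite{Ng}, where the evidence remains numerical.

Sections \ref{sec:st} and \ref{sec:det} set up the trajectory and the detector, and Section \ref{sec:prof} expresses the Hartle-Hawking response as a closed form plus a remainder. The results are in Section \ref{sec:res}, their interpretation in Section \ref{sec:orig}, and concluding remarks in Section \ref{sec:conc}. The estimates are proved in five appendices. We set $\hbar=c=G=k_{\rm B}=1$.

\section{Spacetime and Detector's Motion}
\label{sec:st}

We work on the non-extremal Reissner-Nordstr\"om spacetime,
\begin{equation}
\dd s^2=-f\,\dd t^2+\frac{\dd r^2}{f}+r^2\dd\Omega^2,\qquad f=1-\frac{2M}{r}+\frac{Q^2}{r^2},
\end{equation}
continued across the future outer horizon. We choose the unit of length so that this horizon is at $r=1$, and write
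\begin{equation}
x=1/r,\qquad f=(1-x)(1-qx),\qquad \epsilon=1-q,\qquad 0\le q<1 .
\end{equation}
The surface gravity is $\kappa=\epsilon/2$, and $Q^2/M^2=4q/(1+q)^2$. Schwarzschild is $q=0$, with $2M=1$. The tortoise coordinate satisfies $\dd r_*=\dd r/f$.

The detector follows a radial geodesic with proper time $\tau$ and specific energy $E>0$, so that $\dot r=-\sqrt{E^2-f}$. The trajectory of \cite{Ng} has $E=1$. By a \emph{segment} we mean a compact piece of the trajectory on which $\dot r<0$. A segment is \emph{echo-free} if no null geodesic joins two of its points. All sufficiently short segments are echo-free.

The field $\phi$ is a neutral massless scalar. We take the following standard facts as input \cite{HH,KW,DMP}. The Hartle-Hawking (H) state, and on Schwarzschild the Unruh (U) state, are stationary, spherically symmetric and Hadamard in the exterior and across the future horizon. At equal times, the H two-point function is the Euclidean Green's function of period $2\pi/\kappa$.

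\section{Detector and Switching}
\label{sec:det}

The leading-order transition probability at gap $\Omega$ is proportional to the response function
\begin{equation}
F=\int\dd\tau\,\dd\tau'\,\chi(\tau)\chi(\tau')\,e^{-i\Omega(\tau-\tau')}\,W(\tau,\tau'),\qquad
\chi(\tau)=\chi_0\!\left(\frac{\tau-\tm}{\Delta}\right),
\label{F}
\end{equation}
where $W$ is the Wightman function on the worldline. The profile $\chi_0$ is any nonzero real $C^3$ function supported in $[-1,1]$, and $\widehat\chi_0$ is its Fourier transform. We write $F_{vac}$ for the response of an inertial detector in Minkowski vacuum, which does not depend on $\tm$.

Let $s=\tau-\tau'$ and $\bar\tau=(\tau+\tau')/2$. On a geodesic, Synge's world function is $\sigma=-s^2/2$. A Hadamard two-point function is smooth at pairs of points not joined by a null geodesic \cite{Radz}. On an echo-free segment we therefore have
\begin{equation}
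W=-\frac{1}{4\pi^2(s-i0)^2}+\alpha(\bar\tau,s)+\frac{V(\bar\tau,s)}{4\pi^2}\,\ln(is+0),
\label{had}
\end{equation}
with $\alpha$ and $V$ smooth. Near $s=0$, $V$ is the Hadamard tail. It is even in $s$, and it is $O(s^2)$ because the Ricci scalar vanishes.

We call $w=\alpha(\bar\tau,0)$ the \emph{profile} of the state. It is the coincidence limit of $W-1/(8\pi^2\sigma)$. The only direction-dependent term in this limit is $R_{ab}\sigma^a\sigma^b/(96\pi^2\sigma)$, and on the $(t,r)$ plane $R_{ab}$ is proportional to the metric. Hence $w$ may be computed with any separation in that plane. It is a function of $r$ alone, smooth across the horizon and independent of $E$. In Schwarzschild it equals the renormalised $\langle\phi^2\rangle$.

Insert \eqref{had} in \eqref{F}, and set $\tau=\tm+\Delta u$ and $\tau'=\tm+\Delta u'$. The first term gives $F_{vac}$. The others are bounded, as are their $\tm$-derivatives, and Taylor expansion gives
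\begin{subequations}
\label{short}
\begin{align}
F&=F_{vac}+\Delta^2\,|\widehat\chi_0(\Omega\Delta)|^2\,w(r_{mid})+O(\Delta^3),\\
\frac{\partial F}{\partial\tm}&=\Delta^2\,|\widehat\chi_0(\Omega\Delta)|^2\;\dot r\,w'(r_{mid})+O(\Delta^3),
\end{align}
\end{subequations}
where $r_{mid}=r(\tm)$. The errors are uniform in $\Omega$ and for $\tm$ in a segment.

We say that a statement holds \emph{for short interactions} if it holds for all sufficiently small $\Delta$, with $\Omega\Delta$ confined to any given compact set on which $\widehat\chi_0\ne0$. The profile $\chi_0(u)=\cos^4(\pi u/2)$ of \cite{Ng,SC} has $\widehat\chi_0(\Omega\Delta)\neq0$ for $|\Omega\Delta|<3\pi$. This includes all the values of $\Omega\Delta$ used in \cite{Ng}.

\section{The Hartle-Hawking Profile}
\label{sec:prof}

Put one point of the Green's function on the axis $\theta=0$, and define
\begin{equation}
\xi=\frac{r-1}{\epsilon},\qquad K=\xi(1+\xi),\qquad \mu=\sin^2\frac\theta2,\qquad A=\mu(1-\mu),
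\end{equation}
\begin{equation}
\Rn=-\partial_\xi K\partial_\xi+\frac{n^2r^4}{4K},\qquad \So=-\partial_\mu A\,\partial_\mu .
\end{equation}
The Fourier component $\Gamma_n(\xi';\xi,\mu)$ at Euclidean frequency $n\kappa$ is the regular decaying solution of
\begin{equation}
(\Rn+\So)\,\Gamma_n=\delta(\xi-\xi')\,\delta(\mu),
\end{equation}
where $\int_0^1\delta(\mu)\,\dd\mu=1$. At equal times and angles, the two-point function is
\begin{equation}
W=\frac1{16\pi^2}\sum_{n\in\mathbb Z}\Gamma_{|n|}(\xi';\xi,0).
\label{Wsum}
\end{equation}

The equation for $\Gamma_n$ becomes elementary when one adds the nonnegative angular potential
\begin{equation}
N_n(\mu)=\frac{n^2\epsilon^2\mu^2\,(4q+\epsilon^2\mu)}{4(1-\mu)} .
\label{N}
\end{equation}
In Appendix \ref{app:X} we construct the Green's function $X_n$ of $\Rn+\So+N_n$. On the axis it is
\begin{equation}
X_n(\xi';\xi,0)=\frac{e^{-n\kappa|r_*-r_*'|}}{|\xi-\xi'|}.
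\label{Xaxis}
\end{equation}
Let $D_n(\xi,\xi')$ be the on-axis value of $\Gamma_n-X_n$. Then $D_0=0$, and the resolvent identity gives
\begin{equation}
D_n(\xi,\xi')=\int_0^\infty\!\dd\zeta\int_0^1\!\dd\mu\;\Gamma_n(\xi;\zeta,\mu)\,N_n(\mu)\,X_n(\xi';\zeta,\mu).
\label{D}
\end{equation}
We show in Appendix \ref{app:bounds} that $\sum_nD_n$ converges uniformly and is continuous at $\xi=\xi'$.

The terms \eqref{Xaxis} contribute $\kappa\coth(\kappa\,\delta r_*/2)/(8\pi^2\delta r)$ to \eqref{Wsum}, where $\delta r=r-r'$ and $\delta r_*=r_*-r_*'$. The proper radial distance $\ell$ satisfies $(\delta r\,\delta r_*)^{-1}-\ell^{-2}\to-f'^2/(48f)$ as $r'\to r$. Subtracting $1/(4\pi^2\ell^2)$ and taking the limit, we find
\begin{equation}
w=w_0+\frac1{8\pi^2}\sum_{n=1}^\infty D_n(\xi,\xi),\qquad
w_0=\frac{\kappa^2-\tfrac14f'^2}{48\pi^2f}.
\label{w}
\end{equation}
In Schwarzschild,
\begin{equation}
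w_0=\frac{1+x+x^2+x^3}{192\pi^2},\qquad w_0'=-\frac{x^2(1+2x+3x^2)}{192\pi^2},
\label{w0}
\end{equation}
and $w_0$ is Page's approximation \cite{Page82}. For every $q$, $12w_0$ is the square of the embedding temperature of \cite{BT}.

\section{Results}
\label{sec:res}

\subsection{Schwarzschild: no extremum at the horizon}

\noindent\textbf{Result 1.} \emph{Let $q=0$. In the H state, for all $r\ge1$,}
\begin{equation}
|w-w_0|\le0.12\,w_0,\qquad |w'-w_0'|\le\tfrac34\,|w_0'| .
\label{R1a}
\end{equation}
\emph{At the horizon,}
\begin{equation}
w'(1)=-\frac{1-b}{32\pi^2}\quad\text{with}\quad0<b\le\tfrac29\quad\text{(H)},\qquad\qquad
w'(1)\le-\frac1{72\pi^2}\quad\text{(U)}.
\label{R1b}
\end{equation}
\emph{Consequently there are radii $r_1<1<r_2$ such that, for every $E$ and $\chi_0$, short interactions have $\partial F/\partial\tm>0$ on any given segment in $r\ge r_1$ in the H state, and on any given segment in $r_1\le r\le r_2$ in the U state.}

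\medskip
The bounds \eqref{R1a} are proved in Appendix \ref{app:bounds}, and \eqref{R1b} in Appendices \ref{app:slope} and \ref{app:U}. Since $w'$ is continuous across the horizon, it is negative in the stated ranges. The last assertion then follows from \eqref{short}. No choice of switching profile can therefore produce a near-horizon extremum at short durations, as long as the gap avoids the zeroes of $\widehat\chi_0$.

Shallue and Carroll define $T_{\rm eff}$ as the temperature of the Minkowski bath in which a static detector has the same response \cite{SC}. That response is monotonic in the temperature $T$, and it obeys \eqref{short} with $w=T^2/12$. Hence $T_{\rm eff}^2\to12w$ for short interactions. By \eqref{R1a}, this limiting temperature is within six per cent of
\begin{equation}
\frac{\sqrt{1+x+x^2+x^3}}{8\pi M}
\end{equation}
in the whole exterior, which accounts for the agreement they observed there. At the horizon it is exactly twice the Hawking temperature, as Candelas's value of $\langle\phi^2\rangle$ \cite{Candelas} requires. The slopes at the horizon differ, because $b\neq0$.

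\subsection{Charged black holes: a genuine peak}

\noindent\textbf{Result 2.} \emph{In the H state, for $0\le q<1$,}
\begin{equation}
w'(1)=-\frac{1-3q-b(q)}{32\pi^2},\qquad
0<b(q)\le\frac{2\epsilon}{3}\int_0^1\Bigl(q+\frac{\epsilon^2\mu}{4}\Bigr)(1+2q\mu)(1-\mu)^{-(1+q^2)/2}\,\dd\mu .
\label{R2}
\end{equation}
\emph{For short interactions, the following hold.}
\begin{itemize}
\item[(i)] \emph{If $Q^2\le\frac{24}{49}M^2$, the response is strictly increasing at the horizon-crossing.}
\item[(ii)] \emph{If $\frac34M^2\le Q^2<M^2$, the response is strictly decreasing at the horizon-crossing. If also $E\ge1$, it has a local maximum outside the horizon.}
\end{itemize}

Formula \eqref{R2} is proved in Appendix \ref{app:slope}. In case (i) we have $q\le1/6$, so the integrand is at most $(q+\mu/4)(1+\mu/3)(1-\mu)^{-37/72}$. The integrals of $1$, $\mu$ and $\mu^2$ against $(1-\mu)^{-37/72}$ are below $2.058$, $1.385$ and $1.114$ respectively. Thus
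\begin{equation}
b\le\tfrac23(1-q)(2.52\,q+0.44).
\end{equation}
The right-hand side increases on $[0,1/6]$ and is below $0.48$ at $q=1/6$, whereas $1-3q\ge1/2$. Hence $w'(1)<0$, and (i) follows from \eqref{short}.

In case (ii) we have $q\ge1/3$, so $b>0$ gives $w'(1)>0$. The remainder in \eqref{w} is nonnegative by \eqref{D}, and it is $O(r^{-2})$ by Appendix \ref{app:bounds}. At large $r$ we therefore have
\begin{equation}
w=\frac{\kappa^2}{48\pi^2}\left(1+\frac{2M}{r}+O(r^{-2})\right).
\end{equation}
So $w$ takes values larger than both its horizon value and its limit at infinity. Choose $1<r_a<r_b$ with $w(r_a)>\max\{w(1),w(r_b)\}$. By \eqref{short}, $F$ satisfies the same inequality for short interactions, and so has a local maximum in $1<r_{mid}<r_b$.

The slope at the crossing thus changes sign between $|Q|\approx0.70M$ and $|Q|\approx0.87M$.

\subsection{Finite durations and large de-excitation gaps}

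We now return to Schwarzschild, keep $\Delta$ fixed and display $M$.

\medskip
\noindent\textbf{Result 3.} \emph{Let $\chi$ be supported in an echo-free segment, and let the state be any Hadamard state. As $\Omega\to-\infty$,}
\begin{equation}
F=F_{vac}+\frac{9M^2}{560\pi\,|\Omega|^5}\int\dd\tau\,\chi(\tau)^2\,\frac{4E^2+1-2M/r}{r^8}+O(|\Omega|^{-6}),
\label{R3}
\end{equation}
\emph{and this expansion may be differentiated in $\tm$, locally uniformly.}

\medskip
The proof is in Appendix \ref{app:gap}. The function multiplying $\chi^2$ has a single stationary point, a maximum at
\begin{equation}
r_{peak}=\frac{9M}{4(1+4E^2)} .
\label{peak}
\end{equation}
For sufficiently negative $\Omega$, the response therefore increases with $\tm$ while the interaction takes place in $r\ge r_{peak}$, and decreases once it takes place in $r\le r_{peak}$. Whenever there is room for an echo-free interaction on either side, $F$ has a local maximum at a value of $\tm$ for which the interaction interval contains $r_{peak}$.

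For $E=1$ we have $r_{peak}=0.45M$, deep inside the hole. Appendix \ref{app:gap} shows that all interactions with $\Delta\le M$ that end at $r\ge0.45M$ are echo-free. This covers the horizon-crossing for every duration used in \cite{Ng}. On that trajectory and at those durations, the large-gap de-excitation response is hence strictly increasing across the horizon.

For $E^2=1/32$, which corresponds to release from rest at $r=64M/31$, the peak \eqref{peak} lies exactly on the horizon. An extremum at the horizon-crossing is therefore possible in Schwarzschild after all, although its height is only of order $|M\Omega|^{-5}$.

\section{Origins of a Peak}
\label{sec:orig}

The extremum reported in \cite{Ng} was attributed to a competition between low and high angular momenta. Equation \eqref{w} performs the sum over all angular momenta, and shows that for short interactions no such feature survives it. The remainder is small in Schwarzschild because the potential \eqref{N} then vanishes as $\theta^6$ on the detector's axis.

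The closed form also suggests a physical criterion. Expanding \eqref{w} at the horizon gives
\begin{equation}
w_0(1)=-\frac{f''(1)}{96\pi^2},\qquad w_0'(1)=-\frac{f'''(1)}{192\pi^2}.
\label{tidal}
\end{equation}
The radial tidal stretching felt by the detector is $-f''/2$. The closed-form response thus rises at the crossing precisely when the tidal stretching is rising. In Schwarzschild the stretching grows all the way to the singularity. With charge it peaks at $r=2Q^2/M$, and this radius emerges from the horizon at $Q^2=3M^2/4$. The correction $b$ shifts the change of sign to a somewhat lower charge.

The peak in Result 3 has a different origin. It comes from the local backscattering of the field off the curvature, and so carries no information about Hawking radiation.

\section{Conclusions}
\label{sec:conc}

We have proved that a briefly switched detector finds no extremum at the Schwarzschild horizon, in either the Hartle-Hawking or the Unruh state, at gaps away from the zeroes of $\widehat\chi_0$. In this regime our results support \cite{SC} over \cite{Ng}. We have also found two settings in which a $(3+1)$-dimensional infall does produce a peak: highly charged black holes, and large de-excitation gaps.

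Three questions remain open. An explicit bound on the error in \eqref{short} would decide the case $\Delta=0.6M$, $\Omega=5/(2M)$ of \cite{Ng}, and it would require control of the remainder at timelike separations. Our proof of short-time monotonicity extends an unspecified distance into the hole, rather than to the singularity. Finally, the charge at which the slope changes sign is only bracketed. Since the peak in Result 2 appears at leading order in $F-F_{vac}$, it should be accessible to the numerical methods of \cite{Ng,SC}.

\appendix

\section{The comparison Green's function}
\label{app:X}

In this appendix we construct $X_n$. Regard $(\xi,\mu)$ as prolate spheroidal coordinates in flat three-space, with cylindrical radius $\varpi=2\sqrt{KA}$ and height $z=\frac12(1+2\xi)(1-2\mu)$. The distances to the foci at $z=\pm\frac12$ are
\begin{equation}
R_+=\xi+\mu,\qquad R_-=1+\xi-\mu .
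\end{equation}
On axisymmetric functions, $\partial_\xi K\partial_\xi+\partial_\mu A\partial_\mu=R_+R_-\nabla^2$, and the volume element is $4\pi R_+R_-\dd\xi\,\dd\mu$. The distance $\rho$ from the source point $(\xi',0)$ satisfies
\begin{equation}
\rho^2=(\xi-\xi')^2+2\mu(\xi+\xi'+2\xi\xi')+\mu^2 .
\end{equation}
The static Green's function is $\Gamma_0=1/\rho$ \cite{Copson}.

Following the multi-instanton construction of \cite{Page79}, let $S$ be the integral of the harmonic function
\begin{equation}
h=\epsilon^2+\frac1{R_+}-\frac{q^2}{R_-}
\end{equation}
along the straight line from the source point, and set $X_n=e^{-nS/2}/\rho$. On the axis $h=r^2/K$, which gives \eqref{Xaxis}. In general,
\begin{equation}
X_n=\frac{e^{-n\epsilon^2\rho/2}}{\rho}
\left[\frac{2\sqrt{\xi\xi'(1-\mu)}}{\xi+\xi'+\mu+\rho}\right]^{n}
\left[\frac{2+\xi+\xi'-\mu+\rho}{2\sqrt{(1+\xi)(1+\xi')(1-\mu)}}\right]^{nq^2}.
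\label{X}
\end{equation}

To verify the field equation, use polar coordinates about the source, with polar angle $\beta$ and unit-sphere Laplacian $\nabla^2_{S^2}$. We have $\partial_\rho S=h$. Integrating $\nabla^2h=0$ along the line gives
\begin{equation}
\nabla^2_{S^2}S=-\rho^2\partial_\rho h .
\label{transport}
\end{equation}
Hence $\nabla\cdot(\rho^{-2}\nabla S)=0$, and $\nabla^2X_n=\frac14n^2|\nabla S|^2X_n$ away from the source.

Now integrate \eqref{transport} over the cap of opening angle $\beta$. The right-hand side gives minus the flux of $\nabla h$ through the cap, so that
\begin{equation}
\frac{\partial_\beta S}{\rho}=\frac{(1-\cos\vartheta_+)-q^2(1-\cos\vartheta_-)}{\varpi}.
\end{equation}
Here $\vartheta_\pm$ are the polar angles seen from the foci, with $1-\cos\vartheta_+=2\mu(1+\xi)/R_+$ and $1-\cos\vartheta_-=2\mu\xi/R_-$. Collecting powers of $q^2$ and $\epsilon^2$, and using $R_+R_-=K+A$, we obtain
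\begin{align}
R_+R_-|\nabla S|^2&=R_+R_-\left\{h^2+\frac{\mu}{(1-\mu)K}\left(\frac{1+\xi}{R_+}-\frac{q^2\xi}{R_-}\right)^2\right\}\notag\\
&=\frac1\xi-\frac{q^4}{1+\xi}+\frac{(1-q^2)^2}{1-\mu}+2\epsilon^2(R_--q^2R_+)+\epsilon^4(K+A)\notag\\
&=\frac{r^4}{K}+\frac{\epsilon^2\mu^2(4q+\epsilon^2\mu)}{1-\mu}.
\end{align}
Thus $(\Rn+\So+N_n)X_n=\delta(\xi-\xi')\delta(\mu)$. For $n\ge1$, \eqref{X} vanishes at $\xi=0$ and at $\mu=1$, and it decays at infinity. It is therefore the Green's function.

Let $Y_n$ be the expression \eqref{X} at $q=1$, $\epsilon=0$. It is the Green's function for the potential $n^2/(4K)$, which is smaller than the potential in $\Rn$. The maximum principle then gives
\begin{equation}
0<X_n\le\Gamma_n\le Y_n .
\label{order}
\end{equation}

\section{Bounds on the remainder}
\label{app:bounds}

In this appendix we estimate $D_n$ for $n\ge1$ and prove \eqref{R1a}. Let $u_k(\xi)$ be the orthonormal eigenfunctions of $\Rn$, with eigenvalues $\Lambda_k$. For $\Lambda>0$, define
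\begin{equation}
g=(\So+\Lambda)^{-1}\delta(\mu),\qquad g_n=(\So+N_n+\Lambda)^{-1}\delta(\mu).
\end{equation}
Expanding both Green's functions in \eqref{D} gives
\begin{equation}
D_n(\xi,\xi')=\sum_kd_n(\Lambda_k)\,u_k(\xi)u_k(\xi'),\qquad d_n(\Lambda)=\int_0^1N_n\,g\,g_n\,\dd\mu>0 .
\label{spec}
\end{equation}

\subsection{Angular factor}

The ratio $\gamma=g_n/g$ satisfies $(Ag^2\gamma')'=N_ng^2\gamma$, with $\gamma(0)=1$ and $\gamma(1)=0$. It therefore minimises $\int g^2(A\gamma'^2+N_n\gamma^2)\,\dd\mu$ under these boundary conditions, and integration by parts shows that the minimum is $d_n$. The trial function $(1-\mu^3)^{1/2}$ has $A\gamma'^2\le\frac34\mu^4$, so
\begin{equation}
d_n\le\int_0^1\left[(1-\mu^3)N_n+\tfrac34\mu^4\right]g^2\,\dd\mu .
\label{trial}
\end{equation}

Let $m_j=\int_0^1\mu^jg^2\,\dd\mu$ and $L=l(l+1)$. For $c=\Lambda-\frac12>0$ we have $(l^2+c)\bigl((l+1)^2+c\bigr)\le(L+\Lambda)^2$, so a telescoping sum gives
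\begin{equation}
m_0=\sum_{l=0}^\infty\frac{2l+1}{(L+\Lambda)^2}\le\frac1{\Lambda-\frac12}.
\end{equation}
For $j\ge1$, multiply $(Ag')'=\Lambda g$ by $\mu^jg$, integrate, and complete the square in $g'$. This gives $\Lambda m_j\le\frac14j^2(m_{j-1}-m_j)$, that is,
\begin{equation}
m_j\le\frac{j^2}{4\Lambda+j^2}\,m_{j-1}.
\end{equation}

For any $q$ we have $N_n\le n^2\mu^2/[4(1-\mu)]$, so \eqref{trial} gives $d_n\le\frac32n^2m_2$. The spectra of the $\Rn$ are bounded away from zero, uniformly in $n\geq1$. On them,
\begin{equation}
d_n(\Lambda)\le c_n\Lambda^{-3},\qquad c_n=O(n^2).
\label{cn}
\end{equation}

For $q=0$ we need explicit constants. In this case \eqref{trial} gives
\begin{equation}
d_n\le\frac{n^2}4(m_3+5m_4)\le\frac{n^2}{4}\,\frac{\frac9{16}(\Lambda+24)}{(\Lambda-\frac12)(\Lambda+\frac14)(\Lambda+1)(\Lambda+\frac94)(\Lambda+4)} .
\end{equation}
For $\Lambda\ge3$, the first three factors in the denominator multiply to at least $\Lambda^2(\Lambda+\frac12)$, so the denominator is at least $\Lambda^3(\Lambda^2+\frac{27}4\Lambda+12)$. The quadratic inequality $\frac9{16}\Lambda(\Lambda+24)\le\frac65(\Lambda^2+\frac{27}4\Lambda+12)$ holds for all $\Lambda$. Hence $d_n\le\frac3{10}n^2\Lambda^{-4}$.

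The minimum of the radial potential gives $\Lambda_k\ge27n^2/16$. For $n=1$, the positive function $v$ with $Kv'/v=1-r^2/2$ satisfies $\mathsf R_1v=(1+r+1/r)\,v\geq 3v$, so $\Lambda_k\ge3$. In Schwarzschild we may therefore take
\begin{equation}
c_1=\tfrac1{10},\qquad c_n=\tfrac8{45}\quad(n\ge2).
\label{cS}
\end{equation}

\subsection{Radial factor}

Let $G(\xi,\zeta)$ be the kernel of $\Rn^{-1}$, and let a subscript $\zeta$ denote evaluation at $\zeta$. With $y=2\kappa r_*$, the function $r\,r_\zeta G$ is the Green's function of $-\partial_y^2+n^2/4+ff'/(\epsilon^2r)$, whose last term is nonnegative. Its left and right solutions thus have logarithmic derivatives of magnitude at least $n/2$, and
\begin{equation}
G(\xi,\zeta)\le\frac{r}{r_\zeta}\,e^{-n|y-y_\zeta|/2}\,G(\xi,\xi),\qquad G(\xi,\xi)\le\frac1{nr^2}.
\label{G}
\end{equation}
The operator inequality $\Rn\ge n^2r^4/(4K)$ gives $\Rn^{-1}\le4K/(n^2r^4)$. Therefore
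\begin{equation}
\sum_k\frac{u_k(\xi)^2}{\Lambda_k^3}=\bigl\langle G(\xi,\cdot),\Rn^{-1}G(\xi,\cdot)\bigr\rangle\le\frac{4(I_n^>+I_n^<)}{n^4r^2},
\label{E}
\end{equation}
where $I_n^>$ and $I_n^<$ are the parts of
\begin{equation}
\int_0^\infty e^{-n|y-y_\zeta|}\,K_\zeta\,r_\zeta^{-6}\,\dd\zeta
\end{equation}
with $\zeta>\xi$ and $\zeta<\xi$ respectively.

Together with \eqref{cn}, this shows that $D_n(\xi,\xi)=O(n^{-2}r^{-2})$ uniformly. Each $D_n$ is $C^1$, because $\xi\mapsto G(\xi,\cdot)$ is $C^1$ with values in $L^2$. The Cauchy-Schwarz inequality in \eqref{spec} then gives the convergence and continuity used in \eqref{w}.

Near the horizon, the bound $\dd y/\dd\xi\ge1/K$ gives $I_1^>+I_1^<=O(\xi)$ and $I_2^>+I_2^<=O(\xi^2\ln\xi)$. Since $I_n^{\gtrless}$ decrease with $n$,
\begin{equation}
D_1(\xi,\xi)=O(\xi),\qquad \sum_{n\ge2}D_n(\xi,\xi)=O(\xi^2\ln\xi).
\label{near}
\end{equation}

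Now let $q=0$, and let $p_-$ and $p_+$ be the solutions of $\Rn p=0$ that are regular at the horizon and at infinity respectively. The functions $Z_\mp=\pm Kp_\mp'/p_\mp$ are positive, and $G(\xi,\xi)=1/(Z_-+Z_+)$. The logarithmic derivative bound above gives $Z_+\ge nr^2/2$. The Riccati equation $KZ_-'=n^2r^4/4-Z_-^2$, with $Z_-=n/2$ at the horizon, gives $Z_-\le nr^2/2$.

The derivative $K\partial_\xi G$ equals $Z_-G$ for $\zeta>\xi$ and $-Z_+G$ for $\zeta<\xi$. By \eqref{G}, its magnitude is at most $(r/r_\zeta)\,e^{-n|y-y_\zeta|/2}$, with an extra factor $\frac12$ when $\zeta>\xi$. Repeating the argument for \eqref{E}, we find
\begin{equation}
\sum_k\frac{u_k'(\xi)^2}{\Lambda_k^3}\le\frac{r^2(I_n^>+4I_n^<)}{n^2K^2}.
\label{Ep}
\end{equation}

It remains to bound the integrals, for which we may put $n=1$ and use $e^{y}=(r-1)e^r$. Writing $a=r_\zeta$,
\begin{equation}
I_n^>\le f\int_r^\infty e^{-(a-r)}\,\frac{r\,\dd a}{a^5}\le\frac{fx^3}4,\qquad
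I_n^<\le f\int_1^r\left(\frac{a-1}{r-1}\right)^2\frac{\dd a}{a^4}=\frac{f^2x^2}3 .
\end{equation}
In the second estimate we used that $e^a/a$ increases for $a\ge1$.

\subsection{Sums in Schwarzschild}

Apply the Cauchy-Schwarz inequality to \eqref{spec}, with \eqref{E} and \eqref{Ep}, and use $(I^>+I^<)(I^>+4I^<)\le(I^>+\frac52I^<)^2$. This gives
\begin{equation}
D_n(\xi,\xi)\le\frac{c_n}{3n^4}\,x^4(1-x)(4-x),\qquad
\left|\frac{\dd}{\dd r}D_n(\xi,\xi)\right|\le\frac{c_n}{3n^3}\,x^4(10-7x).
\end{equation}
By \eqref{cS}, $\sum c_nn^{-4}<0.115$ and $\sum c_nn^{-3}<0.136$.

Since $1+x+x^2+x^3\ge4x^{3/2}$, comparison with \eqref{w0} gives
\begin{equation}
\frac{|w-w_0|}{w_0}\le0.92\,x^{5/2}(1-x)<0.12 .
\end{equation}
The cubic $2+4x-24x^2+21x^3$ has minimum $2/9$ on $[0,1]$, so $x^2(10-7x)\le\frac23(1+2x+3x^2)$. Hence
\begin{equation}
\frac{|w'-w_0'|}{|w_0'|}\le8\times0.136\times\tfrac23<\tfrac34 .
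\end{equation}
Both bounds extend to $r=1$ by continuity. This proves \eqref{R1a}.

\section{The slope at the horizon}
\label{app:slope}

In this appendix we prove \eqref{R2}. Both $w$ and $w_0$ are smooth at $r=1$, and they agree there by \eqref{near}. With $f'''(1)=6(1-3q)$, equations \eqref{w}, \eqref{tidal} and \eqref{near} give the formula for $w'(1)$ in \eqref{R2}, where
\begin{equation}
b=\frac4\epsilon\lim_{\xi'\to0}\frac{D_1(\xi',\xi')}{\xi'} .
\end{equation}
From \eqref{X},
\begin{equation}
\frac{X_1}{\sqrt{\xi'}}\to\Psi_q=\frac{\sqrt\xi\,(1+\xi)^{q^2/2}(1-\mu)^{(1-q^2)/2}}{(\xi+\mu)^2}\,e^{-\epsilon^2(\xi+\mu)/2},\qquad
\frac{Y_1}{\sqrt{\xi'}}\to\Psi_1=\frac{\sqrt{\xi(1+\xi)}}{(\xi+\mu)^2}.
\end{equation}
By \eqref{D}, \eqref{order} and Fatou's lemma, $b\ge(4/\epsilon)\iint N_1\Psi_q^2>0$.

For the upper bound we replace $\Gamma_1$ by $Y_1$. Since $\rho\ge\mu$, the integrand $N_1X_1Y_1/\xi'$ is dominated for $\xi'\le1$ by a constant times the integrable function
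\begin{equation}
\frac{(1+\xi)\,e^{-\epsilon^2\xi/2}}{(\xi+\mu)\,(1-\mu)^{(1+q^2)/2}} .
\end{equation}
Dominated convergence gives $b\le(4/\epsilon)\iint N_1\Psi_q\Psi_1$.

Since $(1+q^2)/2=q+\epsilon^2/2$, we have
\begin{equation}
(1+\xi)^{(1+q^2)/2}\,e^{-\epsilon^2(\xi+\mu)/2}\le(1+\xi)^q\le1+q\xi .
\end{equation}
The integral over $\xi$ is then bounded by
\begin{equation}
\int_0^\infty\frac{\xi(1+q\xi)}{(\xi+\mu)^4}\,\dd\xi=\frac{1+2q\mu}{6\mu^2},
\end{equation}
which yields the bound in \eqref{R2}. At $q=0$ this bound is $\frac16\int_0^1\mu(1-\mu)^{-1/2}\,\dd\mu=\frac29$, as stated in \eqref{R1b}.

\section{The Unruh state}
\label{app:U}

In this appendix we prove the second part of \eqref{R1b}. The H and U states differ only in the thermal population of the modes incoming from infinity. The mode sums in \cite{Ng} give
\begin{equation}
w_H-w_U=\frac1{8\pi^2}\int_0^\infty\frac{\dd\omega}{\omega\,(e^{4\pi\omega}-1)}\sum_{l=0}^\infty(2l+1)\,|\psi_{\omega l}(r)|^2 .
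\label{HU}
\end{equation}
Here $\psi_{\omega l}$ is the solution of
\begin{equation}
(K\psi')'-2i\omega r\,(r\psi)'-L\psi=0
\end{equation}
that is regular at the horizon, normalised so that $|\psi_{\omega l}(1)|^2\le1$ is the transmission probability. The difference of the two Wightman functions is smooth, so these modes form a smooth Hilbert-space-valued function of position. We may therefore differentiate \eqref{HU} term by term.

At $r=1$ the radial equation gives $(1-2i\omega)\psi'=(L+2i\omega)\psi$. With $Z=4\omega^2$, it follows that
\begin{equation}
-\partial_r|\psi|^2=2\,\frac{Z-L}{1+Z}\,|\psi|^2\le\frac{2\,(Z-L)_+}{1+Z}.
\end{equation}
The sum $\sum_l(2l+1)(Z-L)_+$ vanishes at $Z=0$. Its $Z$-derivative is $(l_m+1)^2\le1+2Z$, where $l_m$ is the largest $l$ with $L<Z$. The sum is hence at most $Z(1+Z)$, and
\begin{equation}
w_U'(1)\le w_H'(1)+\frac1{\pi^2}\int_0^\infty\frac{\omega\,\dd\omega}{e^{4\pi\omega}-1}\le-\frac{7}{288\pi^2}+\frac1{96\pi^2}=-\frac1{72\pi^2}.
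\end{equation}

\section{Large de-excitation gaps}
\label{app:gap}

In this appendix we prove Result 3. We use the Schwarzschild Hadamard tail computed by Anderson and Hu, in Eqs.\ (3.8) and (3.9) of the corrected version of \cite{AH}, whose $v$ is our $2V$. At zero angular separation, its terms below fourth order vanish, and
\begin{equation}
V=-\frac{3M^2}{2240\,r^8}\left(5f^3\,\delta t^4-6f\,\delta t^2\delta r^2+\frac{\delta r^4}{f}\right)+O(\delta^5).
\end{equation}
On the geodesic, $\delta t=Es/f$ and $\delta r^2=(E^2-f)s^2$ to leading order. Since $V$ is even in $s$,
\begin{equation}
V=V_4(\bar\tau)\,s^4+O(s^6),\qquad V_4=-\frac{3M^2(4E^2+f)}{2240\,r^8}.
\end{equation}
The coefficient $V_4$ is a local geometric quantity, analytic along the geodesic, so this formula holds also at and behind the horizon.

Integrating \eqref{had} over $\bar\tau$ gives
\begin{equation}
F-F_{vac}=\int\dd s\,e^{-i\Omega s}\left[B(s)+\frac{s^4\,C(s)}{4\pi^2}\ln(is+0)\right],
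\end{equation}
where $B$ and $C$ have compact support, $C$ is even, and $C(0)=\int\chi^2V_4\,\dd\tau$. Both $B$ and $C$ are six times continuously differentiable, because three derivatives can be placed on each factor of $\chi$.

Let $\eta$ be a smooth cutoff of compact support that equals $1$ near $s=0$. The functions $B$ and $s^4[C-C(0)\eta]\ln(is+0)$ have six integrable derivatives, so they contribute $O(|\Omega|^{-6})$. For $\Omega<0$,
\begin{equation}
\int\dd s\,e^{-i\Omega s}\,s^4\ln(is+0)=-\frac{48\pi}{|\Omega|^5},
\end{equation}
and inserting $\eta$ changes this by a rapidly decreasing term. Hence
\begin{equation}
F-F_{vac}=-\frac{12\,C(0)}{\pi|\Omega|^5}+O(|\Omega|^{-6}),
\end{equation}
which is \eqref{R3}. After the shift $\bar\tau\to\bar\tau+\tm$, a derivative in $\tm$ acts only on the smooth functions $\alpha$ and $V$. The same argument therefore applies to $\partial F/\partial\tm$.

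Finally, we give a criterion for a segment with $E=1$ to be echo-free. A null geodesic joining two of its points cannot be radial, so it must sweep an angle of at least $2\pi$ in its orbital plane. In Painlev\'e-Gullstrand coordinates,
\begin{equation}
\dd s^2=-\dd T^2+\bigl(\dd r+\sqrt{2M/r}\,\dd T\bigr)^2+r^2\dd\Omega^2,
\end{equation}
the time $T$ is the detector's proper time, and the swept angle $\varphi$ obeys $r\,|\dd\varphi|\le\dd T$. Along a null geodesic, $r$ can have a local minimum only at $r>3M$. If the segment has duration $2\Delta$ and ends at radius $r_e$, the angle is thus at most $2\Delta/\min(r_e,3M)$. The segment is echo-free whenever $\Delta<\pi\min(r_e,3M)$, and this holds for $\Delta\le M$ and $r_e\ge0.45M$.

\end{document}
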